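\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assu}{Assumption}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\title{\large Detecting Almost Every Difference between Natural Mediation Effects and Their Randomized Interventional Analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The randomized interventional analogues (RIAs) of the natural direct and indirect effects remain identified under treatment-induced confounding, but they need not equal the natural effects. Yu, Ge, and Elwert showed that a gap between the total effect and its RIA is identified and implies that some natural effect differs from its RIA. The converse can fail, because the direct and indirect discrepancies may cancel. We prove the converse for almost all coefficients in every hierarchical model built from polynomial, logit, and probit equations. There may be any number of confounders and mediators, and the errors may depend on one another arbitrarily. We also give a necessary and sufficient condition for each natural effect to equal its RIA throughout such a model, bound the frequency of near cancellation, and extend the converse to nonparametric equations. Finally, we show that no function of the observed distribution can in general tell which of the two effects diverges.
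\end{abstract}

\section{Introduction}
\subsection{Background}
Causal mediation analysis asks how much of the effect of a treatment is transmitted by a set of mediators. Let $A\in\{0,1\}$ be the treatment, $M$ the vector of mediators, and $Y$ the outcome. Let $C$ denote baseline confounders and $L$ post-treatment confounders, which precede $M$. Subscripts indicate potential values. The total effect (TE) is the sum of the natural indirect and direct effects \citep{robins1992,pearl2001},
\[
\text{NIE}=\E(Y_{1,M_1}-Y_{1,M_0}),\qquad \text{NDE}=\E(Y_{1,M_0}-Y_{0,M_0}).
\]
These are generally not identified when $A$ affects $L$ \citep{avin2005}. \citet{vanderweele2014} therefore replaced $M_a$ by $G_a$, an independent draw from the distribution of $M_a$ given $C$. This yields the randomized interventional analogues (RIAs) $\text{NIE}^R$ and $\text{NDE}^R$, whose sum is $\text{TE}^R$. The RIAs are identified, and they are often read as if they were natural effects \citep{sarvet2023}. Yet $\text{NIE}^R$ can be nonzero when no individual has an indirect effect \citep{miles2023}.

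We write
\[
\Delta_I=\text{NIE}-\text{NIE}^R,\qquad \Delta_D=\text{NDE}-\text{NDE}^R,\qquad \Delta_T=\text{TE}-\text{TE}^R=\Delta_I+\Delta_D .
\]
\citet{yu2024} observed that $\Delta_T$ is identified although its summands are not. They proposed testing $\Delta_T=0$ in order to falsify
\[
H_0:\ \Delta_I=0\ \text{ and }\ \Delta_D=0,
\]
and they noted the bound $|\Delta_T|\le|\Delta_I|+|\Delta_D|$. They also pointed out that the test works in one direction only: it has no power when $\Delta_I=-\Delta_D\neq0$. This leaves open whether such cancellation requires a coincidence among parameter values, or whether the form of an ordinary model can force it.

Related work does not settle this question. \citet{robins2003}, \citet{tchetgen2014}, and \citet{yu2024} give no-interaction conditions that suffice for identifying the natural effects or for equating them with their RIAs. \citet{miles2017} and \citet{levis2026} bound natural effects, and so describe which values are compatible with the data. \citet{le2026} carry the one-directional test over to path-specific effects and add upper bounds for binary outcomes.

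\subsection{Contributions}
Our main result, Proposition \ref{prop:main}, is the converse of the falsification test. Call a model hierarchical if each interaction in its equations is accompanied by its lower-order terms. In every such model, either $H_0$ holds for all coefficients or $\Delta_T\neq0$ for almost all coefficients. Thus, outside a null set, the unidentified hypothesis $H_0$ is \emph{equivalent} to the identified hypothesis $\Delta_T=0$. Proposition \ref{prop:rate} gives a quantitative version for polynomial equations. Proposition \ref{prop:which} shows that $H_0$ is the only nontrivial hypothesis about the vanishing of $\Delta_I$ and $\Delta_D$ that can be decided in this sense.

The form of the main result is borrowed from work on faithfulness in graphical models. There, accidental independences are shown to form a null set \citep{spirtes1993,meek1995} or a nowhere dense set \citep{boeken2024}, and near violations have been measured \citep{uhler2013}. As in that work, we use the fact that a nonzero analytic function vanishes only on a null set. The difficulty is to show that $\Delta_T$ is not the zero function when one of its summands is nonzero. This does not follow from analyticity, and it is false in some simple models outside our class. We prove it through a necessary and sufficient condition for each of the three differences to vanish identically (Proposition \ref{prop:cov}).

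Section 2 sets out the models. Section 3 states the results on the test. Section 4 gives the covariance condition behind them. Section 5 interprets the condition, treats nonparametric equations, and shows what happens when our assumptions fail. Section 6 covers related estimands, and Section 7 concludes. The proofs are in the appendices.

\section{Review of assumptions and models}
Assume consistency, positivity, ignorability of $A$ given $C$, and ignorability of $M$ given $(C,A,L)$. Then TE and $\text{TE}^R$ are identified \citep{vanderweele2014}, and hence so is $\Delta_T$. These assumptions are needed to estimate $\Delta_T$. They play no part in the relations among $\Delta_I$, $\Delta_D$, and $\Delta_T$ that we prove.

A model consists of finitely many \emph{nodes}: first the post-treatment confounders, observed or not, then the mediators, and last $Y$. Let $\eps$ be a finite vector of errors. Each node $V$ has a \emph{formula} $\cF_V$. This is a finite set of monomials, called \emph{terms}, in $A$, the coordinates of $C$ and $\eps$, and the earlier nodes, with $A$ raised to at most the first power. The index of $V$ is
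\[
\eta_V=\sum_{\tau\in\cF_V}\theta_{V,\tau}\,\tau .
\]
A \emph{linear node} is $V=\eta_V$. It is linear in its coefficients but may be a polynomial of any degree in its inputs. A \emph{binary node} is $V=\varphi_V(\eta_V,U_V)\in\{0,1\}$. Here $U_V$ is uniform on $(0,1)$, and $\varphi_V$ is any measurable function such that $\Pr\{\varphi_V(z,U_V)=1\}=F_V(z)$ for all $z$, where $F_V$ is the logistic or the standard normal distribution function. The usual choice is $V=\mathbf 1\{U_V\le F_V(\eta_V)\}$, but other couplings of the potential values are allowed.

\begin{assu}[Hierarchy]\label{assu:h}
Every formula contains $1$ and every divisor of each of its terms.
\end{assu}

\begin{assu}[Errors]\label{assu:e}
The vector $C$, the vector $\eps$, and the variables $U_V$ are mutually independent. All moments of $C$ and $\eps$ are finite. If some node is binary, then $\E\exp(c\|\eps\|)<\infty$ for some $c>0$.
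\end{assu}

Assumption \ref{assu:h} is the marginality principle of regression modelling \citep{nelder1977}. Assumption \ref{assu:e} leaves the dependence among the coordinates of $\eps$ unrestricted. An error may enter several equations, and it may interact with $A$ or with other nodes, so individual effects can be heterogeneous.

The formulas, the functions $\varphi_V$, and the law of $(C,\eps)$ are fixed. The vector $\theta\in\mathbb R^N$ of all coefficients varies, and ``almost every $\theta$'' refers to Lebesgue measure.\footnote{One often fixes the coefficient of an additive error at $1$. This amounts to rescaling a linear node, and the scale is absorbed by later coefficients. The change of variables preserves null sets and multiplies the three differences by a common nonzero factor. Propositions \ref{prop:main} and \ref{prop:cov} therefore hold under that convention too.}

\section{Completeness of the empirical test}

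\begin{prop}[Main result]\label{prop:main}
(a) Under Assumptions \ref{assu:h} and \ref{assu:e}, either $\Delta_I=\Delta_D=0$ for every $\theta$, or $\Delta_T\ne0$ for almost every $\theta$. Consequently, for almost every $\theta$,
\[
\text{TE}=\text{TE}^R\quad\Longleftrightarrow\quad \text{NIE}=\text{NIE}^R\ \text{ and }\ \text{NDE}=\text{NDE}^R .
\]
(b) Suppose instead that $\eps$ may depend on $C$, with the $U_V$ independent of $(C,\eps)$ and the moment conditions on $\eps$ holding given $C$. Then, for almost every $\theta$, the equivalence holds for the effects conditional on $C=c$, for almost every $c$.
\end{prop}

In a rich model the second alternative in (a) is no surprise. The point is that the dichotomy holds in every hierarchical submodel, including all the sparse ones in which $H_0$ is plausible. Suppose a hierarchical model is drawn from a countable collection, and its coefficients are then drawn from any density. The event that $\Delta_T=0$ while $H_0$ fails has probability zero.

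The analyst need not know the formulas. Let $\widehat\Delta_T$ be a $\sqrt n$-consistent estimator of $\Delta_T$ from a sample of size $n$. Accepting $H_0$ when $|\widehat\Delta_T|\le n^{-1/4}$ gives the correct answer with probability tending to one, for almost every $\theta$.

\subsection{Near cancellation}
The power of the test depends on the size of $\Delta_I+\Delta_D$, so near cancellation also matters. The next result reverses the triangle inequality outside a small set. If all nodes are linear, the variables $Y_{a,M_{a'}}$ are polynomials in $\theta$. Let $d$ be their largest total degree.

\begin{prop}\label{prop:rate}
Let Assumptions \ref{assu:h} and \ref{assu:e} hold, let all nodes be linear, and draw $\theta$ uniformly from $[-1,1]^N$. For every $\delta>0$,
\[
\Pr\big\{|\Delta_T|<\delta\,(|\Delta_I|+|\Delta_D|)\big\}\le B\,\delta^{1/d},
\]
where $B$ depends only on the formulas and on an upper bound for finitely many moments of $C$ and $\eps$. For each odd $d\ge3$, there is a model in which this probability is at least a positive constant times $\delta^{4/(d-1)}$ for small $\delta$.
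\end{prop}

The exponent therefore has the right order in $d$. No lower bound on any variance or covariance of the errors is required.

\subsection{Which effect diverges?}\label{sec:which}
One might hope for separate tests of $\Delta_I=0$ and $\Delta_D=0$ with the guarantee of Proposition \ref{prop:main}. There are none. Let $A$ be randomized, let $C$ be empty, and let $\eps_1,\dots,\eps_5$ be independent standard normal variables. Writing $x_A=x_0+(x_1-x_0)A$ for an arm-specific coefficient, consider
\begin{equation}\label{eq:three}
\begin{aligned}
L&=\alpha_A+r_A\eps_1+\sigma_A\eps_2, & L'&=\alpha'_A+s_A\eps_1+\sigma'_A\eps_3,\\
M&=\beta_0+\beta_1L'+\beta_2\eps_4, & Y&=\gamma_0+\gamma_1L+\gamma_2M+\gamma_3LM+\gamma_4\eps_5,
\end{aligned}
\end{equation}
with $L$ and $L'$ both observed. The identifying assumptions hold when $\beta_2\neq0$, and
\[
\Delta_I=\gamma_3\beta_1\,r_1(s_1-s_0),\qquad \Delta_D=\gamma_3\beta_1\,(r_1-r_0)s_0 .
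\]
We compare three hierarchical models: \eqref{eq:three} itself, the submodel $r_0=r_1$, and the submodel $s_0=s_1$. For almost every $\theta$, both effects diverge in the first, only the indirect effect in the second, and only the direct effect in the third.

\begin{prop}\label{prop:which}
Consider a yes-or-no question whose answer is determined by which of $\Delta_I$ and $\Delta_D$ are zero. Suppose that a function of the observed distribution answers it correctly for almost every $\theta$ in each of the three models. Then the question is trivial, or it is equivalent to $H_0$ or to its negation.
\end{prop}

The example also shows that the null set in Proposition \ref{prop:main} cannot be removed. The two discrepancies cancel whenever $r_1s_1=r_0s_0$.

\section{Covariance perspective}
Define $K(a,a')=\E(Y_{a,M_{a'}})-\E(Y_{a,G_{a'}})$, so that
\[
\Delta_I=K(1,1)-K(1,0),\qquad \Delta_D=K(1,0)-K(0,0),\qquad \Delta_T=K(1,1)-K(0,0).
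\]
Factor each term of $Y$ as $fg$, where $g$ collects the mediators and $f$ the other variables. Write $f_a$ and $g_a$ for their values when $A$ is set to $a$. If $Y$ is a linear node, then
\begin{equation}\label{eq:K}
K(a,a')=\sum_{fg\in\cF_Y}\theta_{Y,fg}\,\E\{\Cov(f_a,g_{a'}\mid C)\}.
\end{equation}
This is a version of the covariance representation of \citet{yu2024}. Proposition \ref{prop:main} says that if $K$ is constant on the diagonal for all $\theta$, then it is also constant off the diagonal.

\subsection{A single shared confounder}\label{sec:single}
The obstacle is that one coefficient can act through both $f$ and $g$. Let $C$ be empty and $L=\alpha_A+\sigma\eps_1$. Let $M$ contain the term $\beta L\eps_3$, and let $Y$ contain the term $\gamma L\eps_2M$. Apart from a constant, the part of $K(a,a')$ multiplied by $\gamma\beta$ is
\begin{equation}\label{eq:example}
\alpha_a\alpha_{a'}\Cov(\eps_2,\eps_3)+\sigma\alpha_a\Cov(\eps_2,\eps_1\eps_3)+\sigma\alpha_{a'}\Cov(\eps_1\eps_2,\eps_3).
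\end{equation}
On the diagonal, only the sum of the last two covariances is visible. With dependent errors they can have opposite signs.

Hierarchy rules this out. Suppose $\Delta_T$ vanishes identically. The lower-order terms then force $\eps_1,\eps_2,\eps_3$ to be pairwise uncorrelated. Both of the last two covariances now equal $\E(\eps_1\eps_2\eps_3)-\E\eps_1\E\eps_2\E\eps_3$. Since their sum is zero, each is zero.

The same mechanism works in every degree. Call a set of pairs of monomials \emph{closed} if, together with $(p,q)$, it contains $(p',q')$ whenever $p'$ divides $p$ and $q'$ divides $q$.

\begin{lemm}\label{lem:split}
Let $\cQ$ be a closed set of pairs of monomials in $\eps$, and let $b\geq0$. Suppose that each $(p,q)\in\cQ$ belongs to a finite collection of pairs $(p_i,q_i)\in\cQ$ with $p_iq_i=pq$, such that
\[
\Big|\sum_i w_i\Cov(p_i,q_i)\Big|\le b
\]
for some positive integers $w_i$. Then $|\Cov(p,q)|\le B_kb$ for all $(p,q)\in\cQ$ with $\deg(pq)\le k$. Here $B_k$ depends only on $k$ and on a bound for the moments of $\eps$ of order at most $k$.
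\end{lemm}

\subsection{General case}
Call the coordinates of $\eps$ and the variables $U_V$ the \emph{sources}. To each monomial $x$ in the variables of the model we attach a set $\cS(x)$ of formal monomials in $A$ and the sources. It records what can appear when the equations are substituted into $x$. Put
\[
\cS(1)=\cS(C_j)=\{1\},\qquad \cS(A)=\{1,A\},\qquad \cS(\eps_j)=\{1,\eps_j\},
\]
and $\cS(xy)=\{pq:p\in\cS(x),\,q\in\cS(y)\}$. For a node $V$, put
\[
\cS(V)=\begin{cases}
\bigcup_{\tau\in\cF_V}\cS(\tau) & \text{if $V$ is linear,}\\[2pt]
\{U_V^mp:\ m\ge0,\ p\in\cS(\pi),\ \pi\text{ a product of terms of }V\} & \text{if $V$ is binary.}
\end{cases}
\]
Each $\cS(x)$ contains the divisors of its members. For a binary node, $\cS(V)$ thus consists of all monomials in the variables that occur in it.

An \emph{outcome pair} is a pair $(f,g)$, with $g$ a monomial in the mediators and $f$ a monomial in the other variables, such that $fg$ is a term of $Y$. If $Y$ is binary, we allow $fg$ to be any product of terms of $Y$. Let $\cP$ be the union of $\cS(f)\times\cS(g)$ over all outcome pairs. With $p$ and $q$ ranging over monomials in the sources, define
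\[
\cQ_I=\{(p,q):(p,Aq)\in\cP\},\qquad \cQ_D=\{(p,q):(Ap,q)\in\cP\},\qquad \cQ_T=\cQ_I\cup\cQ_D .
\]
These sets depend only on the formulas and on which nodes are binary.

\begin{prop}\label{prop:cov}
Let Assumptions \ref{assu:h} and \ref{assu:e} hold, and let $X\in\{I,D,T\}$. If $\Cov(p,q)=0$ for all $(p,q)\in\cQ_X$, then $\Delta_X=0$ for every $\theta$. Otherwise, $\Delta_X\neq0$ for almost every $\theta$.
\end{prop}

Because $\cQ_T=\cQ_I\cup\cQ_D$, Proposition \ref{prop:main}(a) follows at once.

\section{Structural equation perspective}
\subsection{Independent errors}
Suppose the coordinates of $\eps$ are independent and nondegenerate. Monomials with no source in common are then uncorrelated. If a pair in $\cQ_X$ has a common source $u$, then $(u,u)\in\cQ_X$, and $\Var(u)>0$. Proposition \ref{prop:cov} therefore takes the following form.
\begin{itemize}
\item The NIE differs from its RIA for almost every $\theta$ if $u\in\cS(f)$ and $Au\in\cS(g)$ for some source $u$ and some outcome pair $(f,g)$. Otherwise the two are always equal.
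\item The NDE differs from its RIA for almost every $\theta$ if $Au\in\cS(f)$ and $u\in\cS(g)$ for some source $u$ and some outcome pair $(f,g)$. Otherwise the two are always equal.
\end{itemize}
The first condition says that one source modifies both the effect of $A$ on the mediators and the effect of the mediators on $Y$. This is the ``shared modification'' of \citet{yu2024}, now as a criterion that can be read from the formulas of any hierarchical model. In their three-equation linear model, it requires an $AL$ term for $M$ and an $LM$ term for $Y$. If $M$ is binary, main effects of $A$ and $L$ on $M$ already put $A\eps_L$ in $\cS(M)$, so removing the $AL$ term does not restore equality.

\subsection{Nonparametric structural equations}
Now replace each index by
\[
\eta_V=\sum_{S\in\mathcal H_V}h_{V,S}(x_S).
\]
Here $\mathcal H_V$ is a fixed nonempty family of sets of variables available to $V$, the vector $x_S$ lists the variables in $S$, and the $h_{V,S}$ are arbitrary continuous functions. Such a model only specifies which variables may interact. We give the space of function tuples $h$ the topology of locally uniform convergence.

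\begin{prop}\label{prop:np}
Let Assumption \ref{assu:e} hold with $C$ and $\eps$ bounded, and let each binary node be $V=\mathbf 1\{U_V\le F_V(\eta_V)\}$. Then either $H_0$ holds for every $h$, or $\Delta_T\neq0$ on an open dense set of $h$.
\end{prop}

\subsection{Beyond the assumptions}
A term may be present in one treatment arm only, which violates Assumption \ref{assu:h}. For linear nodes we can determine exactly when this defeats the test.

Let $C$ be empty, and allow $\bar A=1-A$ as a further factor in the terms. In place of Assumption \ref{assu:h}, require only that deleting a factor $\eps_j$ from a term gives another term of the same formula. Substitute all the equations into each outcome pair, treating $A$, $\bar A$, and $\theta$ as formal symbols. Apart from coefficients, this produces pairs
\[
(A^i\bar A^jp,\ A^k\bar A^lq),
\]
where $p$ and $q$ are monomials in $\eps$. Call such a pair \emph{pure} if exactly one of $i+k$ and $j+l$ is positive. Call it \emph{crossed} if $i,l>0$ and $j=k=0$. Call it \emph{correlated} if $\Cov(p,q)\neq0$.

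\begin{prop}\label{prop:arm}
In this setting, let all nodes be linear and let $\eps$ have finite moments.
\begin{enumerate}
\item[(a)] If some pure pair is correlated, then $\Delta_T\ne0$ for almost every $\theta$.
\item[(b)] If no pure or crossed pair is correlated, then $H_0$ holds for every $\theta$.
\item[(c)] In the remaining case, $\Delta_T=0$ for every $\theta$, but $\Delta_D=-\Delta_I\ne0$ for almost every $\theta$.
\end{enumerate}
\end{prop}

Formulas that never use $\bar A$ have no crossed pairs, so for them the test remains complete. Case (c) arises when a confounder acts on the mediator only under control and modifies its effect only under treatment. For example, take independent errors and let $M$ contain $\beta\bar AL$ and $Y$ contain $\gamma ALM$. Let all remaining terms be intercepts and separate additive errors. Then $K(a,a')=\gamma\beta\Var(L)\,a(1-a')$.

Two further examples show that the requirements on the errors are needed. Let $\zeta$ and $\xi$ be independent random signs, independent of $C\in\{-1,1\}$. In the model of Section \ref{sec:single}, take
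\[
\eps_1=\zeta(\xi-2C),\qquad \eps_2=\zeta,\qquad \eps_3=C+\xi .
\]
Given $C$, we have $\Cov(\eps_2,\eps_3)=\Cov(\eps_1,\eps_3)=0$ and $\Cov(\eps_1,\eps_2)=-2C$. We also have $\Cov(\eps_2,\eps_1\eps_3)=-1$ and $\Cov(\eps_1\eps_2,\eps_3)=1$.

First let $C=1$, and give $M$ and $Y$ only the displayed terms, intercepts, and independent additive errors. By \eqref{eq:example},
\[
\Delta_I=-\Delta_D=\gamma\beta\sigma(\alpha_1-\alpha_0).
\]
So hierarchy cannot simply be dropped. Next let $C$ be a random sign, and add all lower-order terms. Their contributions to the three differences are multiples of the three pairwise covariances, which average to zero over $C$. The same cancellation occurs. So Proposition \ref{prop:main}(a) can fail when $\eps$ depends on $C$, and part (b) is then the appropriate statement.

\section{Related estimands}
The TE can also be split at $Y_{0,M_1}$ instead of $Y_{1,M_0}$ \citep{robins1992}. The discrepancies between those two effects and their RIAs are $K(0,1)-K(0,0)$ and $K(1,1)-K(0,1)$. Appendix A2 shows that all four values of $K$ are equal when the covariances indexed by $\cQ_T$ vanish. Hence, for almost every $\theta$, the single equality $\text{TE}=\text{TE}^R$ validates the RIAs for both decompositions.

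In instrumental variable analysis, $A$ is a randomized instrument and $M$ is a binary exposure. Under exclusion and with $C$ empty, \citet[Proposition 6]{yu2024} show that the Wald estimand minus the average effect of $M$ equals $\Delta_I/\E(M_1-M_0)$. In a hierarchical model, the condition on $\cQ_I$ therefore decides whether the two agree wherever the Wald estimand is defined, or differ at almost every such $\theta$.

\section{Conclusion}
Comparing TE with $\text{TE}^R$ was proposed as a way to refute the interpretation of RIAs as natural effects. We have shown that, in hierarchical models and for almost all coefficients, the comparison also confirms that interpretation whenever it is correct. When the interpretation fails, locating the failure in the direct or the indirect effect requires further assumptions in general.

The guarantee is not uniform. Exact cancellation occurs on null sets, so a small $|\Delta_T|$ does not bound the two discrepancies at every parameter value. Our rate for near cancellation covers linear nodes only, and its exponent is determined only up to a constant factor. We do not know whether the exponential moment required for binary nodes can be weakened to finite moments of all orders.

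\section*{Appendices}
\subsection*{A1. Proof of Lemma \ref{lem:split} and two auxiliary lemmas}
Let $H\ge1$ bound the absolute moments of $\eps$ of order at most $k$. Let $e_m$ be the supremum of $|\Cov(p,q)|$ over pairs in $\cQ$ with $\deg(pq)\le m$. A pair with a member equal to $1$ has covariance zero, so $e_1=0$.

Take $(p,q),(p',q')\in\cQ$ with $pq=p'q'$ of degree $m\le k$ and with none of the four monomials equal to $1$. With $u_1=\gcd(p,p')$, we can write
\[
p=u_1u_2,\qquad q=u_3u_4,\qquad p'=u_1u_3,\qquad q'=u_2u_4 .
\]
The pairs $(u_1,u_2)$ and $(u_3,u_4)$ divide $(p',q')$. The pairs $(u_1,u_3)$ and $(u_2,u_4)$ divide $(p,q)$. All four thus lie in $\cQ$, and all have degree less than $m$. Now
\[
\E p\,\E q-\prod_{i=1}^4\E u_i=\Cov(u_1,u_2)\E q+\E u_1\E u_2\Cov(u_3,u_4),
\]
which is at most $2H^2e_{m-1}$ in absolute value. The same bound holds with $\E p'\E q'$ in place of $\E p\E q$. Since $\E(pq)=\E(p'q')$,
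\[
|\Cov(p,q)-\Cov(p',q')|\le4H^2e_{m-1}.
\]
In the collection attached to $(p,q)$, discard the pairs with a member equal to $1$. The remaining weights sum to at least $1$. Dividing by their sum gives $|\Cov(p,q)|\le b+4H^2e_{m-1}$. Hence $e_m\le b+4H^2e_{m-1}$, and Lemma \ref{lem:split} follows by induction. \qed

\begin{lemm}\label{lem:link}
Let $F$ be the logistic or the standard normal distribution function. Let $\nu,\nu'$ be finite signed measures, and let the vectors $Z,Z',Z''$ have finite moments under the corresponding total variation measures. Put
\[
R(t_0,t)=\int F(t_0+t\cdot Z)\,d\nu+\int F(t_0+t\cdot Z')F(t_0+t\cdot Z'')\,d\nu'.
\]
If $R$ vanishes on a set of positive measure, then $\partial_t^\mu R(t_0,0)=0$ for every $t_0$ and every multi-index $\mu$. If also $\nu'=0$, then $\int Z^\mu d\nu=0$ for every $\mu$.
\end{lemm}

\begin{proof}
The function $F$ is bounded and holomorphic on $\Omega=\{x+iy:|y|<(1+|x|)/2\}$. For the logistic function, this is because $|1+e^{-z}|\ge1-e^{-1}$ on $\Omega$. For the normal one, it follows from $|F(x+iy)-F(x)|\le|y|e^{(y^2-x^2)/2}$. By Cauchy's estimates, every derivative of $F$ is bounded on $\mathbb R$. So $R$ is smooth and can be differentiated under the integral sign.

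Fix real $t_0$ and $\omega$. If a complex $\lambda$ satisfies $2(1+|t_0|)\,|\mathrm{Im}\,\lambda|<\mathrm{Re}\,\lambda$, then $t_0+\lambda z\in\Omega$ for all real $z$. Therefore $\lambda\mapsto R(t_0,\lambda\omega)$ is analytic on $(0,\infty)$.

The set $\{(t_0,\omega,\lambda):\lambda>0,\ R(t_0,\lambda\omega)=0\}$ has positive measure. By Fubini's theorem and analyticity, $R(t_0,\lambda\omega)$ vanishes for all $\lambda>0$ on a set of $(t_0,\omega)$ of positive measure. On that set, all $\lambda$-derivatives at $0$ vanish. Each derivative is analytic in $t_0$ and polynomial in $\omega$, so it vanishes identically. This proves the first claim. If $\nu'=0$, then $\partial_t^\mu R(t_0,0)=F^{(|\mu|)}(t_0)\int Z^\mu d\nu$, and $F$ is not a polynomial.
\end{proof}

For monomials $f,g$ in the variables of the model, put $k(a,a')=\E\{\Cov(f_a,g_{a'}\mid C)\}$ and
\[
\Lambda_I(f,g)=k(1,1)-k(1,0),\quad \Lambda_D(f,g)=k(1,0)-k(0,0),\quad \Lambda_T(f,g)=k(1,1)-k(0,0).
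\]
Call $A$ \emph{affected}, and call a node affected if its formula involves an affected variable. A monomial is affected if one of its factors is.

\begin{lemm}\label{lem:binary}
Under Assumptions \ref{assu:h} and \ref{assu:e}, let $V$ be an affected binary node. Then $\Lambda_X(V,V)\ne0$ for almost every $\theta$, for each $X\in\{I,D,T\}$.
\end{lemm}

\begin{proof}
We first show by induction that $\E x_1\ne\E x_0$ for almost every $\theta$, for each affected variable $x$. This is clear for $A$. By hierarchy, an affected node $x$ has an affected variable $y$ as a term. Fix the earlier coefficients so that $\E y_1\ne\E y_0$. If $x$ is linear, then $\E x_1-\E x_0$ is a nonzero linear function of its coefficients. If $x$ is binary, Lemma \ref{lem:link} shows that $\E x_1-\E x_0$ vanishes only on a null set of its coefficients.

Let $\pi_a=\E(V_a\mid C)\in(0,1)$, $P_+=\Pr(V_1>V_0\mid C)$, and $P_-=\Pr(V_1<V_0\mid C)$. Then
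\[
\Lambda_I(V,V)=\E\{(1-\pi_1)P_++\pi_1P_-\},\qquad
\Lambda_D(V,V)=-\E\{\pi_0P_++(1-\pi_0)P_-\}.
\]
Both are nonzero when $\E V_1\neq\E V_0$.

Finally, $\Lambda_T(V,V)=\E(\pi_1-\pi_1^2)-\E(\pi_0-\pi_0^2)$. Writing $\pi_a^2$ with a conditionally independent copy shows that this has the form $R$ of Lemma \ref{lem:link} in the coefficients of $V$. Let $y$ be an affected variable that is a term of $V$. At intercept $t_0$ and zero slopes, the derivative with respect to the coefficient of $y$ is
\[
\{1-2F_V(t_0)\}F_V'(t_0)(\E y_1-\E y_0).
\]
For almost all earlier coefficients, this is not identically zero in $t_0$. Lemma \ref{lem:link} and Fubini's theorem complete the proof.
\end{proof}

\subsection*{A2. Proof of Propositions \ref{prop:cov} and \ref{prop:main}}

\paragraph{Sufficiency.}
We show that vanishing covariances on $\cQ_I$ imply $K(a,1)=K(a,0)$ for both $a$, and that vanishing covariances on $\cQ_D$ imply $K(1,a')=K(0,a')$ for both $a'$.

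Fix $\theta$ and the value of $C$. For a set $\mathcal M$ of monomials in the sources, let $[\mathcal M]$ be the space of random variables that lie in the $L^m$-closure of its span for every finite $m$. By H\"older's inequality, $[\mathcal M][\mathcal M']\subset[\mathcal M\mathcal M']$.

If some node is binary, the sources have an exponential moment. Polynomials in any subvector $u$ of the sources are then dense among its $L^m$ functions, $1<m<\infty$. Indeed, suppose $h(u)\in L^{m/(m-1)}$ is orthogonal to all polynomials. Then $\omega\mapsto\E\{h(u)e^{i\omega\cdot u}\}$ is analytic on the whole real space and has zero Taylor series at the origin, so $h(u)=0$.

Let $\cS^0(x)$ be the members of $\cS(x)$ that do not involve $A$, and let $\cS^1(x)=\{q\in\cS^0(x):Aq\in\cS(x)\}$. We claim that
\begin{equation}\label{eq:span}
x_0,x_1\in[\cS^0(x)],\qquad x_1-x_0\in[\cS^1(x)].
\end{equation}
This is clear for $A$, $C_j$, and $\eps_j$. It passes to products by the identity $(xy)_1-(xy)_0=(x_1-x_0)y_1+x_0(y_1-y_0)$, and to linear nodes by summation. A binary node is a bounded function of the sources that occur in $\cS(x)$, and $\cS^0(x)$ contains all monomials in them. If the node is affected, then $\cS^1(x)=\cS^0(x)$. If not, then $x_1=x_0$. This proves \eqref{eq:span}. For a linear $Y$, the two assertions now follow from \eqref{eq:K}.

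Let $Y$ be binary. Let $u$ be the vector of sources that occur in $\cS(x)$ for some non-mediator variable $x$ in $\cF_Y$. Define $u'$ in the same way for the mediators in $\cF_Y$. If none of these mediators is affected, then $K(a,1)=K(a,0)$. Otherwise, $\cQ_I$ contains every pair consisting of a monomial in $u$ and a monomial in $u'$. If all these pairs are uncorrelated, then $u$ and $u'$ are independent by the density of polynomials. Replacing $M_{a'}$ by $G_{a'}$ then leaves the mean of $Y$ unchanged, so $K=0$. The argument for $\cQ_D$ is the same, with the non-mediator variables in place of the mediators.

\paragraph{Necessity.}
Fix $X$, write $\Lambda=\Lambda_X$, and suppose that $\Delta_X=0$ on a set of positive measure. We remove the nodes one at a time until only errors remain.

Call a pair $(f,g)$ \emph{active} if
\begin{itemize}
\item for $X=I$: $g$ is affected;
\item for $X=D$: $f$ is affected and $A$ does not divide $g$;
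\item for $X=T$: $f$ or $g$ is affected.
\end{itemize}
An inactive pair has $\Lambda(f,g)=0$.

List the nodes other than $Y$ as $V_1,\dots,V_J$, so that each formula involves only earlier nodes and the unaffected nodes come first. Let $\cP_J$ be the set of outcome pairs that do not involve $C$. Obtain $\cP_{j-1}$ from $\cP_j$ by making the following substitutions in all possible ways, using only terms that do not involve $C$.
\begin{itemize}
\item If $V_j$ is linear, replace each occurrence of $V_j$ by a term of its formula, chosen separately for each occurrence.
\item If $V_j$ is binary, replace the power of $V_j$ on each side where it occurs by a product of its terms, chosen separately for the two sides.
\end{itemize}
By hierarchy, each $\cP_j$ is closed. A substitution can produce an active pair only from an active pair. Deleting the factors $C_i$ from a term does not change its set $\cS$. Hence the recursion for $\cS$ shows that $\cP$ is produced by these same substitutions, if we may also multiply a side by a power of $U_{V_j}$ whenever a binary $V_j$ is replaced on that side.

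Call an active pair in $\cP_j$ \emph{tied} if it belongs to a finite collection of active pairs $(f_i,g_i)\in\cP_j$, all with the same product $f_ig_i$, such that
\begin{equation}\label{eq:tied}
\sum_iw_i\Lambda(f_i,g_i)=0
\end{equation}
for some positive integers $w_i$. We require \eqref{eq:tied} on a set of positive measure of the coefficients of $V_1,\dots,V_j$. For $j=0$ there are no coefficients, and it must simply hold. Consider the condition
\begin{quote}
$(*_j)$\quad If $V_j$ is binary, no active pair in $\cP_j$ contains $V_j$ on both sides.
\end{quote}

\emph{Step 1: every active pair in $\cP_J$ is tied.} By Fubini's theorem, for a set of the other coefficients of positive measure, $\Delta_X$ vanishes on a set of coefficients of $Y$ of positive measure. If $Y$ is linear, \eqref{eq:K} then gives $\Lambda(f,g)=0$ for all outcome pairs. If $Y$ is binary, $\Delta_X$ has the form $\int F_Y(t_0+t\cdot Z)\,d\nu$. Here $Z$ lists the nonconstant terms of $Y$, and $\nu$ is a signed combination of their laws under the natural and randomized assignments. If $Z^\mu=fg$, then $\int Z^\mu d\nu=\Lambda(f,g)$. Lemma \ref{lem:link} again gives $\Lambda(f,g)=0$. In both cases a collection with one member suffices.

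\emph{Step 2: if every active pair in $\cP_j$ is tied and $(*_j)$ holds, then every active pair in $\cP_{j-1}$ is tied.} Let an active pair $(f',g')\in\cP_{j-1}$ arise from $(f,g)\in\cP_j$. Then $(f,g)$ is active, and we take its relation \eqref{eq:tied}. For a set of the coefficients of $V_1,\dots,V_{j-1}$ of positive measure, this relation holds on a set of coefficients of $V=V_j$ of positive measure. If $V$ does not divide $fg$, the same relation ties $(f',g')$.

Otherwise, suppose first that $V$ is linear. The left side of \eqref{eq:tied} is a polynomial in the coefficients of $V$, so it is the zero polynomial. Extract the monomial that records how often each term was used to form $(f',g')$. Its coefficient is a sum, with positive integer weights, of values of $\Lambda$ at pairs in $\cP_{j-1}$. All these pairs have product $f'g'$, and one of them is $(f',g')$.

Suppose next that $V$ is binary. By $(*_j)$, each pair $(f_i,g_i)$ contains $V$ on exactly one side. We have $V^m=V$ for $m\ge1$, and $U_V$ is independent of $C$ and of the potential values of all earlier variables. For monomials $x,y$ in the earlier variables, it follows that
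\[
\E\{\Cov(V_ax_a,y_{a'}\mid C)\}=\E\big[F_V(\eta_{V,a})\,x_a\{y_{a'}-\E(y_{a'}\mid C)\}\big].
\]
So the left side of \eqref{eq:tied} is $\int F_V(t_0+t\cdot Z)\,d\nu$, where $(t_0,t)$ are the coefficients of $V$ and $\nu$ does not depend on them. By Lemma \ref{lem:link}, \eqref{eq:tied} remains true when the power of $V$ in every pair is replaced by one common product of terms of $V$. Choose the product used to form $(f',g')$.

In both cases, discarding inactive pairs gives a relation that ties $(f',g')$.

\emph{Step 3: $(*_j)$ holds for every $j$.} Otherwise, let $j$ be the largest index at which it fails, and put $V=V_j$. By Steps 1 and 2, every active pair in $\cP_j$ is tied.

If $V$ is affected, then $(V,V)$ is an active pair in $\cP_j$, because $\cP_j$ is closed. The other pairs with product $V^2$ have a constant side, so their $\Lambda$ is zero. Thus $\Lambda(V,V)=0$ on a set of positive measure, contrary to Lemma \ref{lem:binary}.

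If $V$ is unaffected, then so are $V_1,\dots,V_j$. The offending pair is then active because of a factor $A$, so $(AV,V)$ or $(V,AV)$ is an active pair in $\cP_j$. Whenever one of these two pairs is active, its $\Lambda$ equals $\E\{\Var(V\mid C)\}>0$. Every other pair with product $AV^2$ has a side equal to $1$ or $A$, so its $\Lambda$ is zero. The sum in \eqref{eq:tied} is therefore positive for every $\theta$, which is a contradiction.

\emph{Step 4: conclusion.} By Steps 1--3, every active pair in $\cP_0$ is tied. Such a pair has the form $(A^ip,A^lq)$, where $p$ and $q$ are monomials in $\eps$, and its $\Lambda$ equals $\Cov(p,q)$. The pairs $(p,q)$ that arise in this way form a closed set $\cQ$. Lemma \ref{lem:split} with $b=0$ shows that they are all uncorrelated.

Any pair in $\cQ_X$ has the form $(pv,qv')$, where $(p,q)\in\cQ$ and $v,v'$ are monomials in the variables $U_V$. The substitutions that produce it end in an active pair, so they pass only through active pairs. If $v$ and $v'$ shared a factor $U_{V_j}$, one of those pairs would violate $(*_j)$. Hence $v$, $v'$, and $\eps$ are independent, and
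\[
\Cov(pv,qv')=\E v\,\E v'\,\Cov(p,q)=0 .
\]
This proves Proposition \ref{prop:cov}, and with it Proposition \ref{prop:main}(a).

\paragraph{Conditional effects.}
Substituting $C=c$ gives a hierarchical model without baseline confounders, whose errors have the conditional law of $\eps$. By hierarchy, its coefficient vector is a surjective linear function of $\theta$. The inverse image of a null set under such a map is null. By part (a), for almost every $c$ the conditional equivalence holds for almost every $\theta$. Fubini's theorem gives part (b). \qed

\subsection*{A3. Proof of Proposition \ref{prop:rate}}
Substitute all the equations into \eqref{eq:K}. This writes $K(a,a')$ as a finite sum, over all ways of choosing terms, of expressions
\begin{equation}\label{eq:expand}
\theta^\mu\,\E\{h(C)\}\,a^i(a')^l\Cov(p,q),
\end{equation}
where $h$ is a monomial. The exponent $\mu$ records how often each term is used, so it determines $h$, $i+l$, and $pq$. Expressions with $i=l=0$ drop out of all three differences. In the others, $(p,q)\in\cQ_T$.

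Let $\kappa$ be the maximum of $|\Cov(p,q)|$ over the finite set $\cQ_T$, with $\kappa=0$ if the set is empty. On the cube $Q=[-1,1]^N$, we have $|\Delta_I|+|\Delta_D|\le B'\kappa$. If $\kappa=0$, the event in the proposition is empty, so assume $\kappa>0$.

Let $b$ be the largest absolute coefficient of the polynomial $\Delta_T$. Each $(p,q)\in\cQ_T$ occurs in \eqref{eq:expand} with $h=1$ and $i+l>0$. The coefficient of the corresponding $\theta^\mu$ in $\Delta_T$ is a sum of the kind required by Lemma \ref{lem:split}. That lemma and the equivalence of norms on polynomials of degree at most $d$ give
\[
\kappa\le B''b\le B'''\sup_Q|\Delta_T| .
\]

We now use the inequality of \citet{brudnyi1973}. If $P$ is a real polynomial of degree at most $d$, $Q\subset\mathbb R^N$ is a convex body, and $E\subset Q$ has positive measure, then
\[
\sup_Q|P|\le(4N|Q|/|E|)^d\sup_E|P| .
\]
Take $P=\Delta_T$, and let $E$ be the event in the proposition. Then $\sup_E|P|\le\delta B'B'''\sup_Q|P|$, so $|E|/|Q|\le4N(B'B'''\delta)^{1/d}$. All constants have the stated dependence.

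For the lower bound, let $d=2k+1$, and let $P_k$ be the Legendre polynomial of degree $k$. Give $(\eps_1,\eps_2)$ the density $\{1+P_k(x)P_k(y)\}/4$ on $[-1,1]^2$. For $i,j\le k$, the covariance of $\eps_1^i$ and $\eps_2^j$ is zero unless $i=j=k$, when it equals some $c>0$. Take
\[
L=\alpha_A+r_A\eps_1,\qquad M=\alpha'_A+s_A\eps_2,\qquad Y=\sum_{i,j\le k}\gamma_{ij}L^iM^j .
\]
Then $K(a,a')=c\gamma_{kk}r_a^ks_{a'}^k$. For $t\le1/8$, the region where $r_1,s_0\in[1/4,1/2]$ and $|r_0|,|s_1|\le t$ has probability proportional to $t^2$. In this region,
\[
|\Delta_T|\le2c|\gamma_{kk}|t^k,\qquad |\Delta_I|\ge c|\gamma_{kk}|16^{-k}/2 .
\]
Taking $t$ to be a small multiple of $\delta^{1/k}$ gives probability at least a constant times $\delta^{2/k}=\delta^{4/(d-1)}$. \qed

\subsection*{A4. Proof of Proposition \ref{prop:which}}
In \eqref{eq:three}, the observed distribution is determined by the vector $\psi$ that consists of $\alpha_a$, $\alpha'_a$, $\beta$, $\gamma$, and
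\[
v_a=r_a^2+\sigma_a^2,\qquad v'_a=s_a^2+(\sigma'_a)^2,\qquad c_a=r_as_a\qquad(a=0,1).
\]
Let $\Psi$ be the open set where $v_a,v'_a\in(2,3)$ and $c_a\in(1/4,1/2)$.

In the full model, choose $r_0,r_1\in(1/2,1)$ freely, and set
\[
s_a=c_a/r_a,\qquad \sigma_a=(v_a-r_a^2)^{1/2},\qquad \sigma'_a=(v'_a-s_a^2)^{1/2}.
\]
This is a diffeomorphism from $\Psi\times(1/2,1)^2$ onto an open set of coefficients. In the submodel $r_0=r_1$, the same formulas give a diffeomorphism from $\Psi\times(1/2,1)$ onto an open set of its coefficients. The submodel $s_0=s_1$ is symmetric.

In each model, discard the null set on which the proposed function errs or the pattern of zeros is not the generic one. By Fubini's theorem, almost every $\psi\in\Psi$ still arises from a remaining coefficient vector in each of the three models. The function gives a single answer at such a $\psi$. The question therefore has the same answer in all three cases in which $H_0$ fails. \qed

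\subsection*{A5. Proof of Proposition \ref{prop:np}}
The three differences are continuous in $h$. To see this, let $h^{(m)}\to h$ locally uniformly. By induction along the nodes, all potential values, including $Y_{a,M_{a'}}$ and $Y_{a,G_{a'}}$, are uniformly bounded and converge almost surely. For a binary node, we use $\Pr\{U_V=F_V(\eta_V)\}=0$. Dominated convergence gives continuity. In particular, $\{\Delta_T\neq0\}$ is open.

Let $\mathcal E_k$ be the space of tuples in which each $h_{V,S}$ is a polynomial of degree at most $1$ in $A$ and at most $k$ in each other argument. These spaces increase with $k$, and their union is dense by the Weierstrass theorem. Each $\mathcal E_k$ maps linearly onto the coefficient space of a hierarchical model.

If $H_0$ holds throughout every $\mathcal E_k$, it holds for every $h$ by continuity. Otherwise it fails somewhere in $\mathcal E_k$ for all large $k$. By Proposition \ref{prop:main}(a), $\{\Delta_T\ne0\}$ is then dense in each of those spaces, and hence dense overall. \qed

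\subsection*{A6. Proof of Proposition \ref{prop:arm}}
As in \eqref{eq:expand}, $K(a,a')$ is a finite sum of expressions
\[
\theta^\mu\,a^i(1-a)^j(a')^k(1-a')^l\Cov(p,q),
\]
and $\mu$ determines $i+k$, $j+l$, and $pq$. Deleting an error factor from one of the chosen terms leaves $i,j,k,l$ unchanged. Hence the pairs $(p,q)$ that come from pure pairs form a closed set, and so do those that come from crossed pairs.

Only pure pairs contribute to $\Delta_T$. Their sign is $+$ if $j+l=0$ and $-$ if $i+k=0$, so it is determined by $\mu$. By Lemma \ref{lem:split} with $b=0$, the polynomial $\Delta_T$ is zero if and only if no pure pair is correlated. This proves (a).

Now suppose that no pure pair is correlated, so that $\Delta_I=-\Delta_D$. Pairs with $i=j=k=l=0$ add only a constant to $K$. A pair with both $i+k>0$ and $j+l>0$ contributes nothing to $K(0,0)$, and it contributes to $K(1,0)$ only if it is crossed. Thus $\Delta_D$ is the sum of $\theta^\mu\Cov(p,q)$ over the crossed pairs. By Lemma \ref{lem:split} again, this polynomial is zero if and only if no crossed pair is correlated. This proves (b) and (c). \qed

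\end{document}
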